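\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dd}{{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of transience criteria for symmetric non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shiozawa's transience criteria for symmetric
non-local Dirichlet forms on $L^2(\R^d)$ with unbounded or degenerate coefficients.
It uses the mean value inequality for one subharmonic function for the small jumps,
and a telescoping sum for the big jumps.
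The proof also replaces the polynomial lower bounds on the coefficients by weaker integral conditions.
As an application, we recover the characterization of recurrence for stable-like forms.
\end{abstract}

\section{Introduction}

In this paper, we give a short analytic proof of the transience criteria of Shiozawa \cite{S}
for symmetric non-local Dirichlet forms on $L^2(\R^d)$.
Adding a cut-off estimate, we also reprove his characterization of recurrence
for stable-like forms whose coefficients grow or decay polynomially.

For symmetric diffusions on $\R^d$, the effect of the coefficients on
recurrence and transience was described by Ichihara \cite{I78}.
A non-local form has one coefficient $a_1$ for the small jumps and another, $a_2$, for the big jumps.
Growth bounds on these coefficients which imply recurrence are due to
\^Okura--Uemura \cite{OU15} and Okamura--Uemura \cite{OU21}.
Shiozawa \cite[Theorems 3.3 and 3.8, Corollary 3.13]{S} proved that their exponents are optimal.
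His proof applies the generator to a Lyapunov function and then stops the associated martingale.
Since the generator contains the coefficients, its sign on that function is delicate.
For the big jumps, the sign is found by an exact summation of series of special functions.
The same critical exponent for the big jumps occurs in the weighted fractional Hardy inequality
of Dyda--Kijaczko \cite{DK}. That inequality concerns homogeneous weights and the untruncated
stable kernel, and its proof also evaluates the weighted operator on a power function.

Our aim is to avoid the generator altogether. Write $\jb{x}=(1+|x|^2)^{1/2}$.
We show that the small jump part and the big jump part (with index $\alpha$) are transient if
\[
\int_{\R^d}\frac{\jb{x}^{2-2d}}{a_1(x)}\,\dd x<\infty
\qquad\text{and}\qquad
\int_{\R^d}\frac{\jb{x}^{\alpha-2d}}{a_2(x)}\,\dd x<\infty,
\]
respectively (Theorems \ref{thm:small} and \ref{thm:big}).
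These conditions are weaker than those of \cite{S},
and they remain sharp on the logarithmic scale (Remark \ref{rem:log}).

For each part, we bound a weighted $L^1$-norm of a function by an integral of its increments.
This bound does not involve the coefficient,
which enters only afterwards, through the Cauchy--Schwarz inequality.
The scheme is the classical method of finite energy flows;
see Lyons \cite{L83} for Markov chains, Lyons--Sullivan \cite{LS84} for manifolds,
and Sandri\'c \cite{Sa} for one-dimensional L\'evy processes.
For the big jumps, we adapt the uniform flow between sets of dyadic size,
which B\"aumler \cite[Section 2.1]{B} used for long-range random walks on ${\mathbb Z}^d$
(see also \cite[Lemma 1.3]{DMR}).
For the small jumps, the L\'evy measure has bounded support and may be singular,
so that this flow is not available.
There we use the increments of a smoothed Newtonian potential.
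The point is that the divergence of this flow only has to be positive,
and positivity follows from the mean value inequality for every rotationally invariant jump law.
No asymptotic expansion, irreducibility, conservativeness or martingale is needed,
and all dimensions are treated together.
The method does rely on symmetry, so it does not cover the variant for Feller processes
mentioned in \cite[Section 3.4.3]{S}.

Section \ref{sect:pre} recalls the textbook characterizations of transience and recurrence.
Section \ref{sect:tran} contains the two criteria and their application to stable-like forms.
The recurrence half of that application is proved in Appendix \ref{sect:rec}.

\section{Preliminaries}\label{sect:pre}

Throughout the paper, $d\geq 1$, $B(r)=\{x\in\R^d \mid |x|<r\}$,
and $|A|$ is the Lebesgue measure of a set $A$.
The space of smooth, compactly supported functions is denoted by $C_0^\infty(\R^d)$.
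We shall use the inequality $|\jb{x}-\jb{y}|\leq |x-y|$.

Consider a Dirichlet form $(\E,\F)$ on $L^2(\R^d)$ with semigroup $\{T_t\}_{t>0}$,
and put $Gf=\int_0^\infty T_tf\,\dd t$ for nonnegative $f\in L^1(\R^d)$.
As in \cite{FOT}, the form is {\it transient} if $Gf<\infty$ a.e.\ for all such $f$,
and {\it recurrent} if $Gf\in\{0,\infty\}$ a.e.\ for all such $f$.

\begin{thm}\label{thm:fot}{\rm (\cite[Theorems 1.5.1 and 1.6.3]{FOT})}
\begin{enumerate}
\item[{\rm (1)}] $(\E,\F)$ is transient if and only if there is a bounded, integrable
and a.e.\ strictly positive function $g_0$ such that
\begin{equation}\label{eq:ref}
\int_{\R^d}|u|g_0\,\dd x\leq \sqrt{\E(u,u)},\quad u\in\F.
\end{equation}
\item[{\rm (2)}] $(\E,\F)$ is recurrent if and only if there are $v_n\in\F$
such that $v_n\to1$ a.e.\ and $\E(v_n,v_n)\to0$.
\end{enumerate}
\end{thm}

By Fatou's lemma, the conditions in (1) and (2) exclude each other.

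\section{Transience}\label{sect:tran}

\subsection{Setting}\label{sub:set}

We work in the framework of \cite[Section 3.1]{S}.
Fix positive Borel functions $a_1,a_2$ on $\R^d$ and a kernel $J_0(x,\dd y)$
for which $J_0(x,\dd y)\,\dd x$ is a symmetric measure. Put
\[
D_1=\{z\in\R^d\mid 0<|z|<1\},\qquad D_2=\{z\in\R^d\mid |z|\geq1\},
\]
and
\[
J^{(i)}(x,\dd y)=(a_i(x)+a_i(y)){\bf 1}_{D_i}(y-x)\,J_0(x,\dd y),\qquad J=J^{(1)}+J^{(2)}.
\]

\begin{assum}\label{assum}
\begin{enumerate}
\item[{\rm (i)}] The integral $\int_{\R^d}(1\wedge|x-y|^2)\,J(x,\dd y)$ is locally integrable in $x$.
\item[{\rm (ii)}] There is a rotationally invariant measure $\nu$ on $\R^d\setminus\{0\}$
with $\int(1\wedge|z|^2)\,\nu(\dd z)<\infty$ such that
$J_0(x,x+A)\geq\nu(A)$ for all $x\in\R^d$ and all Borel sets $A\subset\R^d\setminus\{0\}$.
\end{enumerate}
\end{assum}

For $d=1$, rotational invariance means invariance under $z\mapsto -z$.
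By (i), the forms
\[
\E^{(i)}(u,u)=\iint_{\R^d\times\R^d}(u(x)-u(y))^2\,J^{(i)}(x,\dd y)\,\dd x,
\qquad \E=\E^{(1)}+\E^{(2)}
\]
are finite and closable on $C_0^\infty(\R^d)$.
Their closures in $L^2(\R^d)$ are the Dirichlet forms $(\E^{(i)},\F^{(i)})$ and $(\E,\F)$ to be studied.
Both criteria will be derived from the following version of the flow argument.

\begin{lem}\label{lem:flow}
Let $i\in\{1,2\}$. Suppose that Borel functions $g>0$ on $\R^d$ and $h\geq0$ on $\R^d\times D_i$ satisfy
\begin{equation}\label{eq:l1}
\int_{\R^d}|u|g\,\dd x\leq\int_{\R^d}\int_{D_i}|u(x+z)-u(x)|\,h(x,z)\,\nu(\dd z)\,\dd x,
\quad u\in C_0^\infty(\R^d),
\end{equation}
and
\begin{equation}\label{eq:energy}
K:=\int_{\R^d}\int_{D_i}\frac{h(x,z)^2}{a_i(x)}\,\nu(\dd z)\,\dd x<\infty.
\end{equation}
Then $(\E^{(i)},\F^{(i)})$ and $(\E,\F)$ are transient.
\end{lem}

\begin{proof}
For $u\in C_0^\infty(\R^d)$, the Cauchy--Schwarz inequality and Assumption \ref{assum} (ii) give
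\begin{align*}
\left(\int_{\R^d}|u|g\,\dd x\right)^2
&\leq K\int_{\R^d}\int_{D_i}(u(x+z)-u(x))^2a_i(x)\,\nu(\dd z)\,\dd x\\
&\leq K\E^{(i)}(u,u)\leq K\E(u,u).
\end{align*}
In particular $K>0$, and both forms satisfy \eqref{eq:ref} on $C_0^\infty(\R^d)$ with
$g_0(x)=(K^{-1/2}g(x))\wedge e^{-|x|}$.
As $g_0\in L^2(\R^d)$, the inequality passes to the closures, and Theorem \ref{thm:fot} (1) applies.
\end{proof}

\subsection{Small jump part}

Here we suppose that $\nu(D_1)>0$.
This is implicit in \cite[Theorem 3.3]{S}, since otherwise $\E^{(1)}$ may vanish identically.

\begin{thm}\label{thm:small}
The forms $(\E^{(1)},\F^{(1)})$ and $(\E,\F)$ are transient provided that
\begin{equation}\label{eq:test-small}
\int_{\R^d}\frac{\jb{x}^{2-2d}}{a_1(x)}\,\dd x<\infty.
\end{equation}
This holds in particular if $a_1(x)\geq c(1+|x|^2)^p$ on $\R^d$ for some $c>0$ and $p>(2-d)/2$.
\end{thm}

\begin{proof}
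The smooth function $\phi(x)=\frac12\int_0^{|x|^2}(1+t)^{-d/2}\,\dd t$ satisfies
\[
\nabla\phi(x)=\jb{x}^{-d}x,\qquad \Delta\phi(x)=d\,\jb{x}^{-d-2}>0.
\]
Since $|\nabla\phi(y)|\leq\jb{y}^{1-d}$, and $\jb{y}\geq\jb{x}/2$ for $|y-x|\leq1$, we have
\begin{equation}\label{eq:incr}
|\phi(x+z)-\phi(x)|\leq2^{d-1}\jb{x}^{1-d},\quad x\in\R^d,\ z\in D_1.
\end{equation}

Choose $\varepsilon>0$ so that the shell $D=\{\varepsilon\leq|z|<1\}$ has $0<\nu(D)<\infty$, and put
\[
g(x)=\int_D(\phi(x+z)-\phi(x))\,\nu(\dd z).
\]
Because $\Delta\phi>0$, the mean of $\phi$ over any sphere centered at $x$ is strictly larger than $\phi(x)$
(for $d=1$ this is strict convexity).
By rotational invariance, $\nu|_D$ is a mixture of uniform distributions on spheres centered at the origin.
Hence $g>0$ everywhere.

Let $u\in C_0^\infty(\R^d)$.
The map $(x,z)\mapsto(x+z,-z)$ preserves the measure $\nu(\dd z)\,\dd x$ on $\R^d\times D$
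and changes the sign of $\phi(x+z)-\phi(x)$. Therefore
\[
\int_{\R^d}|u|g\,\dd x
=\frac12\int_{\R^d}\int_D(|u(x)|-|u(x+z)|)(\phi(x+z)-\phi(x))\,\nu(\dd z)\,\dd x,
\]
where all integrals converge absolutely by \eqref{eq:incr} and $\nu(D)<\infty$.
Using \eqref{eq:incr} again, we get \eqref{eq:l1} with $h(x,z)=2^{d-2}\jb{x}^{1-d}{\bf 1}_D(z)$.
For this $h$, condition \eqref{eq:energy} is exactly \eqref{eq:test-small}, so Lemma \ref{lem:flow} applies.
The last assertion follows from $2-2d-2p<-d$.
\end{proof}

\subsection{Big jump part}

Here we suppose that $\nu(\dd z)=|z|^{-d-\alpha}\,\dd z$ on $D_2$ for some $\alpha>0$.
The case $\alpha\in(0,2)$ is the setting of \cite[Theorem 3.8]{S}.

\begin{thm}\label{thm:big}
The forms $(\E^{(2)},\F^{(2)})$ and $(\E,\F)$ are transient provided that
\begin{equation}\label{eq:test-big}
\int_{\R^d}\frac{\jb{x}^{\alpha-2d}}{a_2(x)}\,\dd x<\infty.
\end{equation}
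This holds in particular if $a_2(x)\geq c(1+|x|^2)^q$ on $\R^d$ for some $c>0$ and $q>(\alpha-d)/2$.
\end{thm}

\begin{proof}
The sets $A_n=\{2^n\leq\jb{x}<2^{n+1}\}$, $n\geq0$, partition $\R^d$,
and $A_n$ contains the annulus $\{2^n\leq|x|<\sqrt3\cdot2^n\}$.
Thus, with $c_1$ depending only on $d$,
\begin{equation}\label{eq:annuli}
\frac{1}{|A_n||A_{n+2}|}\leq c_1\jb{x}^{-2d}\quad\text{and}\quad 1\leq|y-x|\leq10\jb{x}
\qquad(x\in A_n,\ y\in A_{n+2}).
\end{equation}

For $u\in C_0^\infty(\R^d)$, let $m_n$ be the mean of $|u|$ over $A_n$.
Since $m_n=0$ for large $n$, telescoping and \eqref{eq:annuli} give, for every $k\geq0$,
\begin{align*}
m_k\leq\sum_{n=0}^\infty|m_n-m_{n+2}|
&\leq\sum_{n=0}^\infty\frac{1}{|A_n||A_{n+2}|}\int_{A_n}\int_{A_{n+2}}|u(y)-u(x)|\,\dd y\,\dd x\\
&\leq c_1\int_{\R^d}\int_{1\leq|z|\leq10\jb{x}}|u(x+z)-u(x)|\,\jb{x}^{-2d}\,\dd z\,\dd x.
\end{align*}
Multiplying by $2^{-k-1}$ and summing over $k$, we obtain \eqref{eq:l1} with
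\[
g=\sum_{k=0}^\infty\frac{{\bf 1}_{A_k}}{2^{k+1}|A_k|}>0,\qquad
h(x,z)=c_1\jb{x}^{-2d}|z|^{d+\alpha}{\bf 1}_{\{|z|\leq10\jb{x}\}}.
\]
Moreover,
\[
\int_{D_2}h(x,z)^2\,\nu(\dd z)
\leq c_1^2\jb{x}^{-4d}\int_{|z|\leq10\jb{x}}|z|^{d+\alpha}\,\dd z=c_2\jb{x}^{\alpha-2d}.
\]
Hence \eqref{eq:test-big} implies \eqref{eq:energy}, and Lemma \ref{lem:flow} applies.
The last assertion follows from $\alpha-2d-2q<-d$.
\end{proof}

\begin{rem}\rm
The stable form of $\nu$ is not essential.
If $\nu(\dd z)=f(|z|)\,\dd z$ on $D_2$ with $f$ positive and nonincreasing,
replace $|z|^{d+\alpha}$ by $1/f(|z|)$ in the definition of $h$.
The same proof then gives transience whenever
$1/(\jb{x}^{3d}f(10\jb{x})a_2(x))$ is integrable over $\R^d$.
\end{rem}

\subsection{Application to stable-like forms}\label{sub:appl}

Fix $\alpha,\beta\in(0,2)$ and take $J_0(x,x+A)=\nu(A)$, where
\begin{equation}\label{eq:stable}
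\nu(\dd z)=\left(\frac{{\bf 1}_{D_1}(z)}{|z|^{d+\alpha}}+\frac{{\bf 1}_{D_2}(z)}{|z|^{d+\beta}}\right)\dd z.
\end{equation}
Suppose that $a_1(x)\asymp\jb{x}^p$ and $a_2(x)\asymp\jb{x}^q$ with $p\in\R$ and $q<\beta$.
Here $\asymp$ means that the ratio of the two sides lies between two positive constants.
The restriction $q<\beta$ ensures Assumption \ref{assum} (i).
We recover \cite[Corollary 3.13]{S}.

\begin{cor}\label{cor:iff}
For these forms we have the following equivalences{\rm :}
\begin{enumerate}
\item[{\rm (1)}] recurrence of $(\E^{(1)},\F^{(1)})$ is equivalent to $p\leq2-d${\rm ;}
\item[{\rm (2)}] recurrence of $(\E^{(2)},\F^{(2)})$ is equivalent to $q\leq\beta-d${\rm ;}
\item[{\rm (3)}] recurrence of $(\E,\F)$ is equivalent to the validity of both inequalities.
\end{enumerate}
\end{cor}

\begin{proof}
If $p>2-d$, then $\E^{(1)}$ and $\E$ are transient by Theorem \ref{thm:small}.
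If $q>\beta-d$, then $\E^{(2)}$ and $\E$ are transient by Theorem \ref{thm:big}
with $\beta$ in place of $\alpha$.
So the inequalities are necessary for recurrence.
They are sufficient by Proposition \ref{prop:rec} below.
\end{proof}

\begin{rem}\label{rem:log}\rm
Keep \eqref{eq:stable}, but let
\[
a_1(x)\asymp\jb{x}^{2-d}(\log(2+|x|))^s,\qquad a_2(x)\asymp\jb{x}^{\beta-d}(\log(2+|x|))^t.
\]
It is known that $(\E,\F)$ is recurrent if $s\leq1$ and $t\leq1$
(\cite[Example 4.4]{OU15}; see also \cite[Example A.5 (1)]{S}).
Theorems \ref{thm:small} and \ref{thm:big} show that it is transient for all other $s$ and $t$.
These cases lie outside the polynomial criteria of \cite{S}.
\end{rem}

\appendix
\section{Recurrence}\label{sect:rec}

The recurrence half of Corollary \ref{cor:iff} goes back to \cite{OU15}.
For completeness, we derive it by the standard use of cut-off functions with bounded energy
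(compare \cite[Section 4]{MUW}).

\begin{lem}\label{lem:rec}
If there are $u_n\in C_0^\infty(\R^d)$ with $u_n=1$ on $B(n)$ and $\sup_n\E(u_n,u_n)<\infty$,
then the form $(\E,\F)$ of Subsection {\rm \ref{sub:set}} is recurrent.
The same statement holds for each $(\E^{(i)},\F^{(i)})$.
\end{lem}

\begin{proof}
The functions $(x,y)\mapsto u_n(x)-u_n(y)$ are bounded in $L^2(J(x,\dd y)\,\dd x)$
and vanish on the sets $B(n)\times B(n)$, which exhaust $\R^d\times\R^d$.
They therefore converge weakly to zero.
By Mazur's theorem, the weak limit of a sequence lies in the norm closure of its convex hull.
So for each $n$ there is a finite convex combination $v_n$ of $\{u_k\}_{k\geq n}$ with $\E(v_n,v_n)\leq1/n$.
As $v_n=1$ on $B(n)$, Theorem \ref{thm:fot} (2) applies.
For $\E^{(i)}$, replace $J$ by $J^{(i)}$.
\end{proof}

\begin{prop}\label{prop:rec}
In the setting of Corollary {\rm \ref{cor:iff}},
$\E^{(1)}$ is recurrent if $p\leq2-d$, $\E^{(2)}$ is recurrent if $q\leq\beta-d$,
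and $\E$ is recurrent if both inequalities hold.
\end{prop}

\begin{proof}
Take $\chi\in C_0^\infty(\R^d)$ with ${\bf 1}_{B(1)}\leq\chi\leq{\bf 1}_{B(2)}$, and put $u_n(x)=\chi(x/n)$ for $n\geq1$.
Below, $C$ denotes constants independent of $n$ and $x$. By symmetry,
\[
\E^{(i)}(u_n,u_n)=2\int_{\R^d}a_i\Gamma_n^{(i)}\,\dd x,\qquad
\Gamma_n^{(i)}(x):=\int_{D_i}(u_n(x+z)-u_n(x))^2\,\nu(\dd z).
\]
From $|u_n(x+z)-u_n(x)|\leq C(1\wedge(|z|/n))$ we get
$\Gamma_n^{(1)}\leq Cn^{-2}$ and $\Gamma_n^{(2)}\leq Cn^{-\beta}$ on $\R^d$.
If $|x|\geq4n$, then the integrand vanishes unless $x+z\in B(2n)$, in which case $|z|\geq|x|/2\geq 2$.
For such $x$ we thus have $\Gamma_n^{(1)}(x)=0$ and $\Gamma_n^{(2)}(x)\leq Cn^d|x|^{-d-\beta}$.
Consequently, if $p\leq2-d$, then
\[
\E^{(1)}(u_n,u_n)\leq Cn^{-2}\int_{B(4n)}\jb{x}^{2-d}\,\dd x\leq C,
\]
and if $q\leq\beta-d$, then
\[
\E^{(2)}(u_n,u_n)\leq Cn^{-\beta}\int_{B(4n)}\jb{x}^{\beta-d}\,\dd x
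+Cn^d\int_{|x|\geq4n}|x|^{-2d}\,\dd x\leq C.
\]
Since $\E=\E^{(1)}+\E^{(2)}$, all three assertions follow from Lemma \ref{lem:rec}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.~B\"aumler,
Recurrence and transience of symmetric random walks with long-range jumps,
arXiv:2209.09901.

\bibitem{DMR} M.~Disertori, F.~Merkl and S.~W.~W.~Rolles,
Transience of vertex-reinforced jump processes with long-range jumps,
arXiv:2305.07359.

\bibitem{DK} B.~Dyda and M.~Kijaczko,
Sharp weighted fractional Hardy inequalities,
arXiv:2210.06760.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda,
{\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed.,
Walter de Gruyter, Berlin, 2011.

\bibitem{I78} K.~Ichihara,
Some global properties of symmetric diffusion processes,
{\it Publ.\ Res.\ Inst.\ Math.\ Sci.} {\bf 14} (1978), 441--486.

\bibitem{L83} T.~Lyons,
A simple criterion for transience of a reversible Markov chain,
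{\it Ann.\ Probab.} {\bf 11} (1983), 393--402.

\bibitem{LS84} T.~Lyons and D.~Sullivan,
Function theory, random paths and covering spaces,
{\it J.\ Differential Geom.} {\bf 19} (1984), 299--323.

\bibitem{MUW} J.~Masamune, T.~Uemura and J.~Wang,
On the conservativeness and the recurrence of symmetric jump-diffusions,
{\it J.\ Funct.\ Anal.} {\bf 263} (2012), 3984--4008.

\bibitem{OU21} H.~Okamura and T.~Uemura,
On symmetric stable-type processes with degenerate/singular L\'evy densities,
{\it J.\ Theoret.\ Probab.} {\bf 34} (2021), 809--826.

\bibitem{OU15} H.~\^Okura and T.~Uemura,
On the recurrence of symmetric jump processes,
{\it Forum Math.} {\bf 27} (2015), 3269--3300.

\bibitem{Sa} N.~Sandri\'c,
A transience condition for a class of one-dimensional symmetric L\'evy processes,
arXiv:1308.4626.

\bibitem{S} Y.~Shiozawa,
Transience of symmetric non-local Dirichlet forms,
{\it Math.\ Nachr.} {\bf 296} (2023); arXiv:2101.03442.
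Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
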